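\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\alabel{\upshape({\itshape \alph*\,})}
\let\eps=\varepsilon
\let\phi=\varphi
\let\theta=\vartheta
\let\rho=\varrho
\def\FF{\mathbb F}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\bA{\mathbf A}
\def\bS{\mathbf S}
\def\bJ{\mathbf J}
\def\bX{\mathbf X}
\def\one{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stability in pseudorandom graphs]{The sharp exponent for the stability of Mantel's theorem in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mantel's theorem, stability, pseudorandom graphs, Cayley graphs, conics}
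\subjclass[2020]{05C35 (primary), 05C48, 05C50 (secondary)}

\begin{abstract}
Sudakov, Szab\'o, and Vu (2005) showed that a triangle-free subgraph of a $(p,\beta)$-jumbled graph on $n$ vertices has at most about half of its edges, provided that $\beta=o(p^2n)$. The corresponding stability theorem says that a triangle-free subgraph with about half of the edges is almost bipartite. It is known only for $\beta=o(p^3n)$, and Conlon (2026) recently listed the question whether $\beta=o(p^2n)$ suffices as an open problem.

We answer this question in the negative and show that the exponent $3$ is best possible. We construct optimally pseudorandom graphs of degree $\Theta(n^{4/5})$, for which $\beta=O(p^3n)$, in which half of the edges form a graph that is both triangle-free and quasirandom. Random sparsification then gives optimal examples for all smaller densities down to $n^{-1/2}$ and for all larger densities up to a constant.

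The construction rests on a parity relation between the three singular conics in a pencil over a field of characteristic two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Following Thomason~\cite{Th}, we call a graph $\Gamma$ \emph{$(p,\beta)$-jumbled} if
\[
	\bigl|e(X,Y)-p|X||Y|\bigr|\le\beta\sqrt{|X||Y|}
\]
for all $X,Y\subseteq V(\Gamma)$, where $e(X,Y)$ counts the adjacent pairs in $X\times Y$. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which all eigenvalues apart from the largest have absolute value at most $\lambda$. Such a graph is $(d/n,\lambda)$-jumbled. For $p\le1/2$ and $pn\ge1$, every $(p,\beta)$-jumbled graph on $n$ vertices has $\beta=\Omega(\sqrt{pn})$, and graphs with $\beta=O(\sqrt{pn})$ are called \emph{optimally pseudorandom}.

For $\eps,\delta>0$ we say that $\Gamma$ is \emph{$(\eps,\delta)$-stable} if every triangle-free subgraph of $\Gamma$ with at least $(\frac12-\delta)e(\Gamma)$ edges can be made bipartite by deleting at most $\eps e(\Gamma)$ edges. By Mantel's theorem, a triangle-free subgraph of $K_n$ has at most $(\frac12+o(1))e(K_n)$ edges. By the stability theorem of Erd\H os and Simonovits (see~\cite{Si}), for every $\eps>0$ there is a $\delta>0$ such that large complete graphs are $(\eps,\delta)$-stable. In the random graph $G(n,p)$ both statements hold with high probability as soon as $p\gg n^{-1/2}$ (see, e.g.,~\cite{CG}). DeMarco and Kahn~\cite{DK} proved that for $p\gg\sqrt{(\log n)/n}$ the largest triangle-free subgraphs of $G(n,p)$ are even exactly bipartite.

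For pseudorandom graphs, Mantel's theorem is well understood. Sudakov, Szab\'o, and Vu~\cite{SSV} showed that it holds relative to $(p,\beta)$-jumbled graphs when $\beta=o(p^2n)$. The exponent $2$ cannot be lowered, because Alon~\cite{Al} constructed triangle-free graphs with $\beta=O(p^2n)$.

Stability is only known under a stronger assumption. Using the triangle counting lemma of Kohayakawa, R\"odl, Schacht, and Skokan~\cite{KRSS}, or its generalization by Conlon, Fox, and Zhao~\cite{CFZ}, one obtains the following (see~\cite{CFZ}). For every $\eps>0$ there are $\delta,c>0$ such that every $(p,\beta)$-jumbled graph on $n$ vertices with
\begin{equation}\label{eq:known}
	\beta\le cp^3n
\end{equation}
is $(\eps,\delta)$-stable. So the correct exponent lies between $2$ and $3$. Whether $\beta\le cp^2n$ is enough is stated as an open problem in the recent survey of Conlon~\cite[Section~3]{Co}.

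Our main result shows that it is not, and that the exponent in~\eqref{eq:known} cannot be lowered at all.

\begin{theorem}\label{thm:main}
For every power of two $q\ge16$ there exists an $(n,d,\lambda)$-graph $\Gamma$ with
\[
	n=q^5,\qquad \bigl|d-\tfrac12q^4\bigr|\le16q^2,\qquad\text{and}\qquad\lambda=17q^2,
\]
which has a regular, triangle-free, $(p/2,2q^3)$-jumbled spanning subgraph $G$, where $p=d/n$. In particular,
\[
	\lambda\le26\sqrt d\qquad\text{and}\qquad\lambda\le204\,p^3n\,.
\]
Moreover, as $q\to\infty$ we have $e(G)=(\frac12+o(1))e(\Gamma)$, and at least $(\frac14-o(1))e(\Gamma)$ edges have to be deleted from $G$ to make it bipartite.
\end{theorem}

The graph $\Gamma$ is an explicit Cayley graph on a space of ternary quadratic forms over $\FF_q$. Its generators define pairs of lines in the projective plane, and $G$ uses those generators whose two lines are not defined over $\FF_q$. We show that every triangle of $\Gamma$ contains an even number of edges of $G$. Cuts have this property too, but a computation of character sums shows that $G$ is uncorrelated with every cut.

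\begin{remark}
Stability fails here in a strong sense. Every independent set of $G$ has at most $12n/q$ vertices, so $\chi(G)\ge q/12$. Also, for every fixed $k$, a fraction $1/k-o(1)$ of the edges of $G$ has to be deleted to make it $k$-partite. Both facts follow from the jumbledness of $G$ (see~\eqref{eq:inside} below).
\end{remark}

\begin{remark}
For optimally pseudorandom graphs, Theorem~\ref{thm:main} and~\eqref{eq:known} show that stability is guaranteed from density $n^{-1/5}$ on, and no earlier. Mantel's theorem is guaranteed from density $n^{-1/3}$ on. In random graphs the two thresholds coincide.
\end{remark}

Theorem~\ref{thm:main} concerns one density for each admissible number of vertices. Our second result removes this restriction. It also makes the triangle-free subgraph larger than every cut, so that stability fails even for $\delta=0$.

\begin{theorem}\label{thm:all}
There is a constant $K$ with the following property. For every $n\ge K$ and every $p$ with $n^{-1/2}\le p\le1/K$ there are graphs $G\subseteq\Gamma$ on the same $n$ vertices such that
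\begin{enumerate}[label=\alabel]
\item\label{it:a} $\Gamma$ is $(p,\beta)$-jumbled with $\beta=K(p^3n+\sqrt{pn})$,
\item\label{it:b} $G$ is triangle-free and has more edges than any bipartite subgraph of $\Gamma$, and
\item\label{it:c} $G$ is $(p/2,\gamma)$-jumbled with $\gamma=K(p+n^{-1/5})pn$.
\end{enumerate}
\end{theorem}

When $p\to0$ we have $\gamma=o(pn)$, and again $G$ is as far from bipartite as a random graph. In view of~\eqref{eq:known} and of the general bound $\beta=\Omega(\sqrt{pn})$, the value of $\beta$ in~\ref{it:a} is then best possible up to a constant factor.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and deduce Theorem~\ref{thm:all} in Section~\ref{sec:all}. Section~\ref{sec:further} briefly discusses two related problems. Throughout, $\bA_H$ is the adjacency matrix of a graph $H$, $\bJ$ is the all-ones matrix, and $\|\cdot\|$ is the spectral norm. We will use that $\|\bA_H-p\bJ\|\le\beta$ implies that $H$ is $(p,\beta)$-jumbled.

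\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a power of two $q\ge16$. Let $\FF=\FF_q$ and let $\Tr\colon\FF\to\FF_2$ be the trace. Let $V$ be the six-dimensional space of quadratic forms
\[
	x=s_1X_1^2+s_2X_2^2+s_3X_3^2+w_1X_2X_3+w_2X_1X_3+w_3X_1X_2
\]
over $\FF$. We set $w(x)=(w_1,w_2,w_3)$ and $\eta(x)=s_3+w_3$. The vertex set of our graphs is the hyperplane
\[
	W=\{x\in V\colon\eta(x)=0\}\,.
\]

Let $P$ be a point of the projective plane over $\FF$, that is, a one-dimensional subspace of $\FF^3$. Let $L,M$ be a basis of the linear forms that vanish on $P$. Define
\[
	U_P=\{aL^2+bLM+cM^2\colon a,b,c\in\FF,\ b\ne0\}
\]
and, for $x=aL^2+bLM+cM^2\in U_P$, define the \emph{Arf invariant}
\[
	\sigma(x)=\Tr(ac/b^2)\in\FF_2\,.
\]

Neither $U_P$ nor $\sigma$ depends on the basis $L,M$. Indeed, in characteristic two a change of basis multiplies $b$ by its determinant. Furthermore, $\sigma(x)=0$ if and only if the binary form $aY^2+bYZ+cZ^2$ has a non-trivial zero in $\FF^2$. This is clear for $a=0$. For $a\ne0$ it holds because $t^2+t=ac/b^2$ is solvable exactly when $\Tr(ac/b^2)=0$.

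Squares of linear forms have no mixed terms. Hence $w(x)$ is $b$ times the cross product of the coefficient vectors of $L$ and $M$, and so
\begin{equation}\label{eq:span}
	w(x)\text{ is a non-zero vector in $P$ for every }x\in U_P\,.
\end{equation}
In particular, the sets $U_P$ are pairwise disjoint and do not contain $0$. The following parity relation is the source of our example.

\begin{lemma}\label{lem:parity}
If $x\in U_P$, $y\in U_Q$, and $z\in U_R$ satisfy $x+y+z=0$, then $P=Q=R$ or $\sigma(x)+\sigma(y)+\sigma(z)=0$.
\end{lemma}

\begin{proof}
We have $w(z)=w(x)+w(y)$. If $P=Q$, then~\eqref{eq:span} gives $R=P$. Otherwise we extend $w(x),w(y)$ to a basis of $\FF^3$ and let $Y_1,Y_2,Y_3$ be the dual basis. The form $Y_3$ vanishes on all three points, while $Y_2$, $Y_1$, and $Y_1+Y_2$ vanish on $P$, $Q$, and $R$, respectively. Thus we can write
\begin{align*}
	x&=aY_2^2+bY_2Y_3+cY_3^2\,,\\
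	y&=a'Y_1^2+b'Y_1Y_3+c'Y_3^2\,,\\
	z&=a''(Y_1^2+Y_2^2)+b''(Y_1+Y_2)Y_3+c''Y_3^2\,.
\end{align*}
Comparing coefficients in $x+y+z=0$ gives $a=a'=a''$, $b=b'=b''$, and $c+c'+c''=0$. Therefore $\sigma(x)+\sigma(y)+\sigma(z)=\Tr\bigl(a(c+c'+c'')/b^2\bigr)=0$.
\end{proof}

To exclude the case $P=Q=R$, we keep only a sum-free part of each set $U_P$. For every point $P$ we fix a basis $L,M$ and a linear function $\phi_P$ of $x=aL^2+bLM+cM^2$ according to the following table, in which $u$ and $v$ range over $\FF$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
	P&L&M&\phi_P(x)\\ \hline
	(u:v:1)&X_1+uX_3&X_2+vX_3&va+uc\\
	(1:v:0)&vX_1+X_2&X_3&va\\
	(0:1:0)&X_1&X_3&a
\end{array}
\end{equation}
Now set
\[
	T=\bigcup_P\{x\in U_P\cap W\colon\Tr\phi_P(x)=1\}\,.
\]
Let $\Gamma$ be the graph on $W$ in which $f$ and $g$ are adjacent if $f+g\in T$. Let $G\subseteq\Gamma$ consist of the edges $fg$ with $\sigma(f+g)=1$. Both are Cayley graphs, and hence regular. We write $n=q^5$, $d=|T|$, and $p=d/n$. We also consider the signed adjacency matrix
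\[
	\bS=\bA_\Gamma-2\bA_G\,,
\]
whose entry at an edge $fg$ of $\Gamma$ is $(-1)^{\sigma(f+g)}$.

\begin{lemma}\label{lem:spectrum}
The graphs $\Gamma$ and $G$ satisfy
\[
	\bigl|d-\tfrac12q^4\bigr|\le16q^2,\qquad\|\bA_\Gamma-p\bJ\|\le17q^2,\qquad\text{and}\qquad\|\bS\|\le2q^3\,.
\]
\end{lemma}

The proof of Lemma~\ref{lem:spectrum} takes up the two subsections below. We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:spectrum}, $\Gamma$ is an $(n,d,17q^2)$-graph. Since $q\ge16$, we have
\begin{equation}\label{eq:degree}
	d\ge\tfrac7{16}q^4\ge\tfrac13q^4\,.
\end{equation}
This gives $17q^2\le26\sqrt d$. It also gives $p^3n=d^3/q^{10}\ge q^2/12$, and so $17q^2\le204p^3n$.

A triangle of $\Gamma$ yields $x,y,z\in T$ with $x+y+z=0$. These three forms cannot lie in the same set $U_P$, since otherwise
\[
	0=\Tr\phi_P(x+y+z)=1+1+1\,.
\]
Hence $\sigma(x)+\sigma(y)+\sigma(z)=0$ by Lemma~\ref{lem:parity}. So every triangle of $\Gamma$ has an even number of edges in $G$, and $G$ is triangle-free.

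Next, $\bA_G=\frac12(\bA_\Gamma-\bS)$, and Lemma~\ref{lem:spectrum} implies
\begin{equation}\label{eq:G}
	\|\bA_G-\tfrac p2\bJ\|\le\tfrac12(17q^2+2q^3)\le2q^3\,.
\end{equation}
Thus $G$ is $(p/2,\gamma)$-jumbled with $\gamma=2q^3$, and $\gamma\le6pn/q$ by~\eqref{eq:degree}. It follows that $|e(G)-pn^2/4|\le\gamma n/2$, whereas $e(\Gamma)=pn^2/2$. Moreover, every $X\subseteq W$ satisfies
\begin{equation}\label{eq:inside}
	e(G[X])\ge\tfrac14p|X|^2-\tfrac12\gamma|X|\,.
\end{equation}
By convexity, the classes of any partition of $W$ into $k$ sets together span at least $pn^2/(4k)-\gamma n/2$ edges of $G$. For $k=2$ this is $(\frac14-o(1))e(\Gamma)$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spectrum} -- preparations}

In this subsection we express the eigenvalues of $\bA_\Gamma$ and $\bS$ through the numbers of solutions of some small systems of equations.

Let $\psi(t)=(-1)^{\Tr t}$. For $\xi=(\kappa_1,\kappa_2,\mu_1,\mu_2,\mu_3)\in\FF^5$ and $x\in V$ put
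\[
	\xi(x)=\kappa_1s_1+\kappa_2s_2+\mu_1w_1+\mu_2w_2+\mu_3w_3\,.
\]
Since $s_1,s_2,w_1,w_2,w_3$ are coordinates on $W$, the functions $x\mapsto\psi(\xi(x))$ are exactly the characters of $W$. They form an orthogonal basis of $\RR^W$ consisting of eigenvectors of both $\bA_\Gamma$ and $\bS$. For $j,k\in\{0,1\}$ define
\[
	Z_{jk}(\xi)=\sum_P\sum_{x\in U_P\cap W}(-1)^{k\sigma(x)}\,\psi\bigl(\xi(x)+j\phi_P(x)\bigr)\,.
\]
On $U_P\cap W$ the indicator function of $T$ equals $\frac12\bigl(1-\psi(\phi_P(x))\bigr)$. Hence the eigenvalues of $\bA_\Gamma$ and of $\bS$ that belong to $\xi$ are, respectively,
\begin{equation}\label{eq:eigen}
	\tfrac12\bigl(Z_{00}(\xi)-Z_{10}(\xi)\bigr)\qquad\text{and}\qquad\tfrac12\bigl(Z_{01}(\xi)-Z_{11}(\xi)\bigr)\,.
\end{equation}

We detect the condition $x\in W$ by the identity $\one[x\in W]=\frac1q\sum_{\tau\in\FF}\psi(\tau\eta(x))$. Given $\xi$, $j$, $\tau$, and $P$, we define $A,B,C\in\FF$ by
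\[
	(\xi+\tau\eta+j\phi_P)(aL^2+bLM+cM^2)=Aa+Bb+Cc\,,
\]
where $L$ and $M$ are taken from~\eqref{eq:table}. Expanding $L^2$, $LM$, and $M^2$ gives
\begin{equation}\label{eq:ABC}
\begin{array}{c|c|c|c}
	P&A&B&C\\ \hline
	(u:v:1)&\kappa_1+\tau u^2+jv&\mu_1u+\mu_2v+\mu_3+\tau(1+uv)&\kappa_2+\tau v^2+ju\\
	(1:v:0)&\kappa_1v^2+\kappa_2+jv&\mu_1+\mu_2v&\tau\\
	(0:1:0)&\kappa_1+j&\mu_2&\tau
\end{array}
\end{equation}
We call the $q^2$ points in the first row \emph{affine}, and the other $q+1$ points \emph{points at infinity}. For fixed $\xi$ and $j$ let
\begin{align*}
	N&=\bigl|\{(\tau,P)\colon A=C=0\}\bigr|\,,\\
	N'&=\bigl|\{(\tau,P)\colon A=B=C=0\}\bigr|\,,\\
	N''&=\bigl|\{(\tau,P)\colon B^2=AC\}\bigr|\,.
\end{align*}

\begin{prop}\label{prop:count}
For every $\xi\in\FF^5$ and $j\in\{0,1\}$ we have
\[
	Z_{j0}(\xi)=q^2N'-qN\qquad\text{and}\qquad Z_{j1}(\xi)=qN''-q(q^2+q+1)\,.
\]
\end{prop}

\begin{proof}
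By the definitions,
\[
	Z_{jk}(\xi)=\frac1q\sum_{\tau,P}\ \sum_{b\ne0}\ \sum_{a,c}\psi\bigl(kac/b^2+Aa+Bb+Cc\bigr)\,.
\]
For $k=0$, the sum over $a$, $b$, and $c$ equals $q^2\,\one[A=C=0]\,(q\,\one[B=0]-1)$. This gives the first identity.

For $k=1$, the sum over $a$ vanishes unless $c=Ab^2$. Since $\Tr(t^2)=\Tr(t)$ for all $t\in\FF$, the sum over $a$, $b$, and $c$ equals
\[
	q\sum_{b\ne0}\psi(ACb^2+Bb)=q\sum_{b\ne0}\psi\bigl((AC+B^2)b^2\bigr)=q\bigl(q\,\one[B^2=AC]-1\bigr)\,.
\]
There are $q(q^2+q+1)$ pairs $(\tau,P)$, and the second identity follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spectrum} -- details}

We now estimate the sums in~\eqref{eq:eigen}, beginning with the one that contains the main term.

\begin{claim}\label{cl:00}
We have $Z_{00}(0)=q^4-q^2$, and $|Z_{00}(\xi)|\le3q^2$ for every $\xi\ne0$.
\end{claim}

\begin{proof}
Here $j=0$. For each $\tau\ne0$ exactly one point satisfies $A=C=0$, namely the affine point with $u^2=\kappa_1/\tau$ and $v^2=\kappa_2/\tau$. At this point
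\[
	\tau B^2=\tau^3+(\mu_3^2+\kappa_1\kappa_2)\tau+\mu_1^2\kappa_1+\mu_2^2\kappa_2\,.
\]
Let $r\le3$ be the number of non-zero roots of this cubic in $\FF$. The values $\tau\ne0$ then contribute $q-1$ to $N$ and $r$ to $N'$. It remains to consider $\tau=0$.

Suppose first that $(\kappa_1,\kappa_2)\ne(0,0)$. For $\tau=0$ no affine point satisfies $A=C=0$, and exactly one point at infinity does. Hence $N=q$ and $0\le N'\le4$. By Proposition~\ref{prop:count}, we get $Z_{00}(\xi)=q^2(N'-1)$, which has absolute value at most $3q^2$.

Now suppose that $\kappa_1=\kappa_2=0$. For $\tau=0$ every point satisfies $A=C=0$, so $N=q^2+2q$. The points with $B=0$ are those on which the linear form $\mu_1X_1+\mu_2X_2+\mu_3X_3$ vanishes. If $\xi\ne0$, there are $q+1$ of them. Then $N'=q+1+r$ and $Z_{00}(\xi)=q^2(r-1)$. If $\xi=0$, then $r=0$ and $N'=q^2+q+1$, which gives $Z_{00}(0)=q^4-q^2$.
\end{proof}

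The next claim is the only place where the particular choice of the functions $\phi_P$ matters.

\begin{claim}\label{cl:10}
We have $|Z_{10}(\xi)|\le30q^2$ for every $\xi\in\FF^5$.
\end{claim}

\begin{proof}
Here $j=1$. By Proposition~\ref{prop:count}, it suffices to show that $N\le4q+3$ and $N'\le30$.

At a point at infinity, $C=0$ forces $\tau=0$. The polynomial $\kappa_1v^2+v+\kappa_2$ has at most two roots. So the points at infinity contribute at most $3$ to each of $N$ and $N'$.

At an affine point, the condition $A=C=0$ reads
\begin{equation}\label{eq:AC}
	\tau u^2=v+\kappa_1\qquad\text{and}\qquad\tau v^2=u+\kappa_2\,.
\end{equation}
Thus $v$ is determined by $\tau$ and $u$, and $u$ is a root of the non-zero polynomial $\tau^3X^4+X+\tau\kappa_1^2+\kappa_2$. So for each value of $\tau$, even in the algebraic closure $\overline\FF$, the system~\eqref{eq:AC} has at most four solutions. This proves $N\le4q+3$.

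To bound $N'$ we add the equation $B=0$, that is,
\begin{equation}\label{eq:B}
	\tau(1+uv)=\mu_1u+\mu_2v+\mu_3\,.
\end{equation}
We claim that~\eqref{eq:AC} and~\eqref{eq:B} have only finitely many common solutions in $\overline\FF{}^3$. If not, then the solution set contains an irreducible curve, and we regard $\tau$, $u$, and $v$ as elements of its function field. By the previous paragraph, $\tau$ is not constant, so it has a pole. Hence the function field has a non-archimedean absolute value that is trivial on $\overline\FF$ and satisfies $|\tau|>1$.

Let $\rho=\max\{|u|,|v|\}$. From~\eqref{eq:AC} we get $|\tau|\rho^2\le\max\{\rho,1\}$, which forces $\rho<1$. But then the left-hand side of~\eqref{eq:B} has absolute value $|\tau|>1$, while the right-hand side has absolute value at most $1$. This contradiction shows that there are finitely many solutions.

The three equations have degree at most three. By B\'ezout's inequality, they therefore have at most $27$ common solutions, and $N'\le27+3$.
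\end{proof}

\begin{claim}\label{cl:j1}
We have $|Z_{j1}(\xi)|\le2q^3$ for every $\xi\in\FF^5$ and $j\in\{0,1\}$.
\end{claim}

\begin{proof}
Fix an affine point. By~\eqref{eq:ABC}, the expression $B^2+AC$ is a polynomial in $\tau$ of degree at most two, and the coefficient of $\tau^2$ is $(1+uv)^2+u^2v^2=1$. So this point contributes at most $2$ to $N''$. Each point at infinity contributes at most $q$. Hence $0\le N''\le2q^2+q(q+1)$, and Proposition~\ref{prop:count} yields
\[
	-2q^3\le-q(q^2+q+1)\le Z_{j1}(\xi)\le2q^3-q\,.\qedhere
\]
\end{proof}

It remains to insert these bounds into~\eqref{eq:eigen}. The degree $d$ is the eigenvalue of $\bA_\Gamma$ that belongs to $\xi=0$. By Claims~\ref{cl:00} and~\ref{cl:10},
\[
	\bigl|d-\tfrac12q^4\bigr|\le\tfrac12(q^2+30q^2)\le16q^2\,.
\]
The same two claims show that every other eigenvalue of $\bA_\Gamma$ has absolute value at most $\frac12(3q^2+30q^2)\le17q^2$. Thus $\|\bA_\Gamma-p\bJ\|\le17q^2$. Finally, Claim~\ref{cl:j1} gives $\|\bS\|\le2q^3$. This proves Lemma~\ref{lem:spectrum}.\qed

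\begin{remark}\label{rem:credit}
Two ingredients of the construction come from earlier work. The first is to restrict each member of a family of subspaces to a sum-free set defined by a trace condition. This device is used in Kopparty's version~\cite{Ko} of Alon's graphs~\cite{Al}. Conlon~\cite{Co17} uses a random analogue of it on the lines of a generalized quadrangle. In those constructions there are no triangles at all, which forces $\beta=\Omega(p^2n)$. Our graph $\Gamma$ has asymptotically as many triangles as a random graph of the same density, but all of them obey a parity constraint.

The second ingredient is that constraint. In odd characteristic it corresponds to the classical fact that the discriminants of the three singular conics of a general pencil multiply to a square. This is a case of the reciprocity law for conic bundles used by Artin and Mumford~\cite{AM}. We work in characteristic two because there all character sums can be evaluated exactly.
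\end{remark}

\section{Other densities}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. Alon's graphs were extended to other densities by Krivelevich, Sudakov, and Szab\'o~\cite{KSS} using blow-ups. We also take a blow-up, and then pass to a random subgraph that slightly favours the edges of $G$. To control the random step we use the following consequence of a theorem of Bandeira and van Handel~\cite[Corollary~3.12 and Remark~3.13]{BvH}.

\begin{theorem}[Bandeira and van Handel]\label{thm:BvH}
There is a constant $K_0$ such that the following holds. Let $\bX$ be a symmetric $n\times n$ random matrix whose entries $X_{ij}$, $i\le j$, are independent, have mean zero, and satisfy $|X_{ij}|\le1$. If $\sum_j\EE X_{ij}^2\le s$ for every $i$, then $\EE\|\bX\|\le K_0(\sqrt s+\sqrt{\log n})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $K$ be sufficiently large, and let $q$ be the largest power of two with $q\le\min\{1/(6p),n^{1/5}\}$. We may assume that $q\ge2^{11}$, and we have
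\begin{equation}\label{eq:q}
	1/q\le2\max\{6p,n^{-1/5}\}\,.
\end{equation}
Since $pn\ge n^{1/2}$ and $q\le n^{1/5}$, we may also assume that
\begin{equation}\label{eq:small}
	\log n\le pn\qquad\text{and}\qquad9K_0\sqrt{pn}\le pn/q\,.
\end{equation}

Let $G_*\subseteq\Gamma_*$ be the graphs constructed in Section~\ref{sec:main} for this value of $q$. Let $p_*$ be the degree of $\Gamma_*$ divided by $q^5$. By~\eqref{eq:degree} we have $p_*\ge1/(3q)$.

Choose a map $\pi\colon[n]\to W$ whose fibres have size at most $\lceil n/q^5\rceil\le2n/q^5$. Define graphs $\Gamma_0$ and $G_0$ on $[n]$ by joining $i$ and $j$ whenever $\pi(i)\pi(j)$ is an edge of $\Gamma_*$ or of $G_*$, respectively. Then $G_0$ is triangle-free, and $\Gamma_0$ has maximum degree at most $2p_*n$.

Pulling a matrix back along $\pi$ multiplies its norm by at most the size of the largest fibre. So, with $\bS_0=\bA_{\Gamma_0}-2\bA_{G_0}$, Lemma~\ref{lem:spectrum} and~\eqref{eq:G} give
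\begin{equation}\label{eq:blowup}
	\|\bA_{\Gamma_0}-p_*\bJ\|\le\frac{34n}{q^3}\,,\qquad
	\|\bS_0\|\le\frac{4n}{q^2}\,,\qquad
	\|\bA_{G_0}-\tfrac12p_*\bJ\|\le\frac{4n}{q^2}\,.
\end{equation}

Set $\alpha=p/p_*$ and $\theta=100/q$. Note that $\alpha\le3pq\le\frac12$ and $\theta\le1$. Keep each edge of $G_0$ with probability $(1+\theta)\alpha$ and each other edge of $\Gamma_0$ with probability $(1-\theta)\alpha$, all independently. Let $\Gamma$ be the resulting graph and let $G=\Gamma\cap G_0$. Then $G$ is triangle-free, and
\[
	\EE\bA_\Gamma=\alpha(\bA_{\Gamma_0}-\theta\bS_0)\qquad\text{and}\qquad\EE\bA_G=(1+\theta)\alpha\bA_{G_0}\,.
\]

Theorem~\ref{thm:BvH} applies to both $\bA_\Gamma-\EE\bA_\Gamma$ and $\bA_G-\EE\bA_G$ with $s=2\alpha\cdot2p_*n=4pn$. By~\eqref{eq:small}, each of these matrices has expected norm at most $3K_0\sqrt{pn}$. By Markov's inequality, with probability at least $1/3$ both norms are at most $9K_0\sqrt{pn}$. Fix such an outcome. From~\eqref{eq:blowup} and $\alpha\le3pq$ we obtain
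\begin{equation}\label{eq:Gamma}
	\|\bA_\Gamma-p\bJ\|\le3pq\Bigl(\frac{34n}{q^3}+\frac{400n}{q^3}\Bigr)+9K_0\sqrt{pn}=\frac{1302\,pn}{q^2}+9K_0\sqrt{pn}\,.
\end{equation}
In the same way, and using~\eqref{eq:small},
\begin{equation}\label{eq:Gsparse}
	\|\bA_G-\tfrac12(1+\theta)p\bJ\|\le6pq\cdot\frac{4n}{q^2}+9K_0\sqrt{pn}\le\frac{25\,pn}q\,.
\end{equation}

We now check the three assertions. By~\eqref{eq:q} we have $pn/q^2\le4\max\{36p^3n,pn^{3/5}\}$. Moreover,
\[
	pn^{3/5}=(p^3n)^{1/5}\bigl(\sqrt{pn}\bigr)^{4/5}\le p^3n+\sqrt{pn}\,.
\]
Hence~\eqref{eq:Gamma} implies~\ref{it:a}.

Since $q\ge2^{11}$, it follows from~\eqref{eq:small} and~\eqref{eq:Gamma} that $\Gamma$ is $(p,2pn/q)$-jumbled. So every bipartite subgraph of $\Gamma$ has at most $pn^2/4+pn^2/q$ edges. On the other hand,~\eqref{eq:Gsparse} yields
\[
	e(G)\ge\frac{(1+\theta)pn^2}4-\frac{25\,pn^2}{2q}=\frac{pn^2}4+\frac{25\,pn^2}{2q}\,,
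\]
which proves~\ref{it:b}.

Finally, by~\eqref{eq:Gsparse} we have $\|\bA_G-\frac12p\bJ\|\le25pn/q+\theta pn/2=75pn/q$. Together with~\eqref{eq:q}, this gives~\ref{it:c}.
\end{proof}

\section{More colours and longer cycles}\label{sec:further}

Conlon, Fox, and Zhao~\cite{CFZ} showed that every two-colouring of the edges of a $(p,\beta)$-jumbled graph with $\beta=o(p^2n)$ contains a monochromatic triangle. For three or more colours their results require $\beta=o(p^3n)$. Our construction does not decide which exponent is correct for this problem, because the edges with $\sigma=0$ span many triangles. For a counterexample it would be enough to find a graph with $\beta=o(p^2n)$ whose edges can be labelled by residues modulo $3$ so that the labels on every triangle sum to $1$. We do not know whether such graphs exist.

For a longer odd cycle $C_{2k+1}$, Berger, Lee, and Schacht~\cite{BLS} proved the analogue of Mantel's theorem in $(n,d,\lambda)$-graphs with $\lambda^{2k-1}=o(d^{2k}/n)$. Lemma~\ref{lem:parity} is special to triangles, and we leave open whether stability requires a stronger condition when $k\ge2$.

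\end{document}
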